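\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}

\title{Tilings by $(0.5,n)$-Crosses and Latin Squares}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The $(0.5,n)$-cross is a unit cube with half a cube attached to each
facet. Buzaglo and Etzion proved that this shape, scaled by two, has
an integer tiling exactly when $n=2^t-1$ or $n=3^t-1$ for some $t>0$.
We give a short and self-contained proof of their theorem. In a
tiling, each corner of the central cube of a tile determines a
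symmetric Latin square of order~$n$, and all corners of the same cube
yield the same diagonal. This forces period 4 or 6 for the central
cubes along every line parallel to an axis, and the restriction on
$n$ follows. Both families of tilings are then obtained from perfect
codes by one coloring argument.
\end{abstract}

\noindent {\bf Keywords:} cross, Latin square, perfect code, perfect
dominating set, tiling.

\medskip

\noindent {\bf AMS subject classifications:} 05B15, 05B45, 52C22, 94B25.

\section{Introduction}
\label{sec:introduction}

Tilings of $\R^n$ by clusters of cubes are a meeting point of geometry
and coding theory. One of the most studied clusters is the
$(k,n)$-\emph{cross}, a unit cube with an arm of length $k$ on each of
its $2n$ facets; see~\cite{SteinSzabo} for its history. For $k=1$ an
integer tiling is a perfect single-error-correcting code in the
Manhattan metric, and Golomb and Welch~\cite{GoWe} constructed one in
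every dimension.

Buzaglo and Etzion~\cite{BuEt} found a very different answer for
$k=0.5$. Let $\Upsilon_n$ be the $(0.5,n)$-cross scaled by two. Their
theorem states that \emph{an integer tiling with $\Upsilon_n$ exists
if and only if $n=2^t-1$ or $n=3^t-1$ for some $t>0$}. The tiling is
not assumed to be a lattice, or to be periodic. In the language of
Weichsel~\cite{Wei94}, the theorem determines when the grid $\Z^n$ has
a perfect dominating set whose components are $n$-cubes. It is quoted
in this form in~\cite{ADH,DFA}, where other components are studied. We
know of no earlier proof other than the original one.

The nonexistence proof in~\cite{BuEt} shows that a tiling has period 4
when $n$ is odd and period 12 when $n$ is even. It begins with three
case analyses of the tiles near a given tile. For even $n$ it
continues with Spencer's bound on packing triple systems~\cite{Spen},
a distinction between the residues of $n$ modulo~6, and a comparison
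of the tiling with its reflections. The existence proof treats binary
and ternary perfect codes separately. The ternary construction is
verified by a table of 36 cases together with a count of the tiles.

In this paper we give a proof which needs none of these steps and
assumes no outside result. The tiles near a corner are recorded in a
single symmetric Latin square. The main point, Lemma~\ref{lem:core},
is that the diagonal of this square depends only on the tile and not
on the corner. Both periods are read off from the diagonal.

Several ideas are taken from earlier work. The plan of proving the
periods 4 and 12 and finishing by divisibility is from~\cite{BuEt}. So
is the idea of asking how the points at distance two from a corner are
covered, which leads there to a system of pairs and triples and to a
parity argument. Our Latin square merges these pairs and triples into
an extended triple system in the sense of~\cite{JoMe}. It is an
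analogue of the Steiner triple system of a binary perfect
code~\cite{McSl}, and the parity property of its diagonal is
classical. The tilings we construct are those of~\cite{BuEt}, and only
their verification is different. It follows the familiar pattern of
product constructions for perfect codes (see, e.g.,~\cite{Etz11}).

Section~\ref{sec:basic} fixes the notation and extracts two local
properties of a tiling. Section~\ref{sec:nonexistence} derives the
restriction on $n$ from these properties. Section~\ref{sec:perfect}
constructs a tiling in each of the remaining dimensions.

\section{Basic Concepts}
\label{sec:basic}

Let $n\geq 1$, let $[n]=\{1,\ldots,n\}$, and let $e_1,\ldots,e_n$ be
the unit vectors. The \emph{neighbors} of $X\in\Z^n$ are the $2n$
points $X\pm e_i$. A set $S\subseteq\Z^n$ has \emph{period} $p$ if
$S+pe_i=S$ for all $i\in[n]$. A \emph{block} is a set $U+\{0,1\}^n$,
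where $U\in\Z^n$. Each point of a block has $n$ neighbors inside the
block and $n$ outside it, one of each kind along every axis.

The shape $\Upsilon_n$ is a union of unit cubes, and we identify these
cubes with their centers. Thus $\Upsilon_n$ consists of the points of
$\{0,1\}^n$ and all their neighbors. A set $\T\subseteq\Z^n$ is an
\emph{integer tiling} with $\Upsilon_n$ if the \emph{tiles}
$U+\Upsilon_n$, $U\in\T$, partition $\Z^n$. After scaling by one half,
these are exactly the tilings of $\R^n$ by translates of the
$(0.5,n)$-cross through vectors of $\frac12\Z^n$. The block
$U+\{0,1\}^n$ is the \emph{core} of the tile $U+\Upsilon_n$.

\begin{lemma}
\label{lem:local}
The union $\cD$ of the cores of an integer tiling with $\Upsilon_n$
has the following properties.
\begin{itemize}
\item[{\rm (D.1)}] Each point outside $\cD$ has exactly one neighbor
in $\cD$.
\item[{\rm (D.2)}] If $X\in\cD$ and $i\in[n]$, then one of the points
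$X\pm e_i$ is in the same core as $X$, and the other is outside $\cD$.
\end{itemize}
\end{lemma}
\begin{proof}
A point outside $\cD$ lies in exactly one tile, so it has neighbors in
exactly one core. One of its coordinates is out of the range of this
core, and a step into the core must move that coordinate toward the
range. Hence the step is unique, which gives (D.1). All neighbors of a
point $X\in\cD$ lie in the tile of $X$, and therefore in no other
core. This gives (D.2).
\end{proof}

For $X\in\cD$, the $i$-th \emph{outward vector} at $X$ is the vector
$u_i\in\{e_i,-e_i\}$ for which $X+u_i\notin\cD$. The neighbors of $X$
in its core are the points $X-u_k$, $k\in[n]$. Passing from $X$ to
$X-u_k$ reverses the $k$-th outward vector and preserves the others.

\section{The Nonexistence of Integer Tilings}
\label{sec:nonexistence}

Throughout this section $\cD$ is the union of the cores of an integer
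tiling with $\Upsilon_n$, $X$ is an arbitrary point of $\cD$, and
$u_1,\ldots,u_n$ are the outward vectors at $X$. Indices range over
$[n]$, and they are allowed to coincide unless stated otherwise. In
subsection~\ref{sec:latin} we attach a Latin square to $X$ and study
its diagonal. In subsection~\ref{sec:period} we use the diagonal to
find a period of $\cD$.

\subsection{The Latin square at a point of a core}
\label{sec:latin}

\begin{lemma}
\label{lem:latin}
For all $i,j$ we have $X+u_i+u_j\notin\cD$, and there is a unique $k$
such that
\begin{equation}
\label{eq:triple}
X+u_i+u_j+u_k\in\cD .
\end{equation}
\end{lemma}
\begin{proof}
By (D.1), the only neighbor of $X+u_i$ in $\cD$ is $X$. This proves
the first claim, at every point of $\cD$. By (D.1) again, it remains
to show that no neighbor of the form $X+u_i+u_j-u_k$ is in $\cD$. If
$k\in\{i,j\}$, this neighbor is $X+u_j$ or $X+u_i$. Otherwise, apply
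the first claim at $X-u_k$.
\end{proof}

Write $i*j=k$ when~(\ref{eq:triple}) holds. This relation is invariant
under all permutations of $i,j,k$, so the table of $*$ is a symmetric
Latin square. Its \emph{diagonal} is the map $\sigma_X(i)=i*i$. In
other words,
\begin{equation}
\label{eq:diagonal}
\sigma_X(i)=j \quad\text{if and only if}\quad X+2u_i+u_j\in\cD .
\end{equation}

\begin{lemma}
\label{lem:parity}
For each $j$ we have $|\sigma_X^{-1}(j)|\equiv n\pmod 2$.
\end{lemma}
\begin{proof}
By the symmetry of~(\ref{eq:triple}), the map $i\mapsto i*j$ is an
involution of $[n]$, and it fixes $i$ exactly when $i*i=j$.
\end{proof}

\begin{lemma}
\label{lem:core}
All points of a core have the same diagonal.
\end{lemma}
\begin{proof}
It suffices to compare $X$ with $X'=X-u_k$. We claim that if
$\sigma_X(i)=j$, where $i\neq k$ and $j\neq k$, then
$\sigma_{X'}(i)=j$.

Let $A=X+2u_i+u_k$ and $\ell=i*k$, with all products taken at $X$.
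Since $i*i=j\neq k$ we have $A\notin\cD$, and since $i*j=i\neq k$ we
have $\ell\neq j$. The point $X+u_i+u_k+u_\ell$ is in $\cD$, and by
Lemma~\ref{lem:latin} its neighbor $X+u_k+u_\ell$ is not. By (D.2)
the opposite neighbor, $A+u_\ell$, is in $\cD$. Hence
$A+u_j\notin\cD$, by (D.1). But $A+u_j$ is a neighbor of
$X+2u_i+u_j\in\cD$. By (D.2) the opposite neighbor, $X'+2u_i+u_j$, is
in $\cD$. As $u_i$ and $u_j$ are outward at $X'$ too, the claim
follows.

The claim also holds with $X$ and $X'$ interchanged. So for
$i\neq k$, if one of $\sigma_X(i)$, $\sigma_{X'}(i)$ differs from $k$
then the two are equal, and otherwise both are $k$. Thus $\sigma_X$
and $\sigma_{X'}$ agree at every $i\neq k$. If they disagreed at $k$,
then $\sigma_X$ would take the value $\sigma_X(k)$ exactly once more
than $\sigma_{X'}$ does, contrary to Lemma~\ref{lem:parity}.
\end{proof}

\subsection{The period for odd $n$ and for even $n$}
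\label{sec:period}

\begin{lemma}
\label{lem:gap}
Let $\sigma_X(i)=j$. The first point of $\cD$ in the sequence
$X+u_i,X+2u_i,\ldots$ is $X+3u_i$ if $j=i$, and $X+5u_i$ if $j\neq i$.
In both cases $\sigma_X(j)=j$.
\end{lemma}
\begin{proof}
The points $X+u_i$ and $X+2u_i$ are outside $\cD$, and
by~(\ref{eq:diagonal}) the point $X+3u_i$ is in $\cD$ exactly when
$j=i$. So we may assume that $j\neq i$.

Let $Y=X+2u_i+u_j\in\cD$. By Lemma~\ref{lem:latin}, the vectors $-u_i$
and $-u_j$ are outward at $Y$. Since $Y-2u_i-u_j=X\in\cD$, we have
$\sigma_Y(i)=j$. The core of $Y$ contains $Y+u_i$, where $u_i,-u_j$
are outward, and $Y+u_j$, where $-u_i,u_j$ are outward. By
Lemma~\ref{lem:core} the diagonals at these two points also send $i$
to $j$, that is,
\begin{align*}
(Y+u_i)+2u_i-u_j&=X+5u_i\in\cD,\\
(Y+u_j)-2u_i+u_j&=X+3u_j\in\cD.
\end{align*}
The second line says that $\sigma_X(j)=j$. Finally,
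$X+4u_i=(Y+u_i)+u_i-u_j$ is outside $\cD$, by Lemma~\ref{lem:latin}
applied at $Y+u_i$.
\end{proof}

\begin{cor}
\label{cor:period}
The set $\cD$ has period $12$. If $n$ is odd, it has period $4$.
\end{cor}
\begin{proof}
Consider a line parallel to $e_i$ which meets $\cD$. By (D.2) it meets
$\cD$ in pairs of consecutive points, each pair within one core, and
the pairs are separated by gaps. Let $X$ be a point of such a pair. By
Lemmas~\ref{lem:core} and~\ref{lem:gap}, the gaps on the two sides of
the pair have the same number of points: two if $\sigma_X(i)=i$, and
four otherwise. Hence all gaps on the line are equal, and along this
line $\cD$ has period 4 or 6. This proves the first statement.

If $n$ is odd, then every $j$ is a value of $\sigma_X$ by
Lemma~\ref{lem:parity}, and so $\sigma_X(j)=j$ by Lemma~\ref{lem:gap}.
This holds for all $X\in\cD$, so every gap has two points.
\end{proof}

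\begin{theorem}
\label{thm:necessary}
If an integer tiling with $\Upsilon_n$ exists, then $n=2^t-1$ or
$n=3^t-1$ for some $t>0$.
\end{theorem}
\begin{proof}
Let $p=4$ if $n$ is odd and $p=12$ if $n$ is even. By
Corollary~\ref{cor:period} we may regard $\cD$ as a subset of
$\Z_p^n$, of size $d$, say. Counting the pairs of neighbors with
exactly one point in $\cD$, by (D.2) and by (D.1), gives $nd=p^n-d$.
Hence $n+1$ divides $p^n$. For odd $n$ it is therefore a power of~2.
For even $n$ it is an odd divisor of $12^n$, and so a power of~3.
\end{proof}

\section{Tilings from Perfect Codes}
\label{sec:perfect}

We now turn to existence. Let $q\in\{2,3\}$. The \emph{sphere}
centered at a word $W\in\Z_q^\nu$ is the set of words which differ
from $W$ in at most one position. A code $\cC\subseteq\Z_q^\nu$ is
\emph{perfect} if every sphere contains exactly one word of $\cC$. For
each $t>0$ there is a linear perfect code of length
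$\nu=\frac{q^t-1}{q-1}$, the Hamming code~\cite{McSl}. Indeed, form a
matrix by taking as columns one nonzero vector from each
one-dimensional subspace of $\Z_q^t$. The matrix maps every sphere
bijectively onto $\Z_q^t$, so its kernel is perfect.

\subsection{Binary and Ternary Colorings}

Define a lattice $L_q\subset\Z^{q-1}$ and a homomorphism
$\chi:L_q\to\Z_q$ by
\begin{align*}
L_2&=\{2a : a\in\Z\}, & \chi(2a)&=a \bmod 2,\\
L_3&=\{(a,2b) : a,b\in\Z,\ a-b \text{ is even}\}, & \chi(a,2b)&=a \bmod 3.
\end{align*}
The blocks $U+\{0,1\}^{q-1}$, $U\in L_q$, partition $\Z^{q-1}$. For
$q=3$ they form a brick wall, with consecutive rows of $2\times2$
bricks shifted by one. Give every point of the block of $U$ the
\emph{color} $\chi(U)$.

\begin{lemma}
\label{lem:colors}
A point of $\Z^{q-1}$ and its $q-1$ neighbors outside its block have
$q$ distinct colors.
\end{lemma}
\begin{proof}
For $q=2$ the colors of the blocks alternate. For $q=3$, let $(x,y)$
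lie in the block of $(a,2b)$. Put $\varepsilon=-1$ if $x=a$ and
$\varepsilon=1$ if $x=a+1$. The two neighbors lie in the blocks of
$(a+\varepsilon,2b\pm2)$ and $(a+2\varepsilon,2b)$, and
$a,a+\varepsilon,a+2\varepsilon$ are distinct modulo~3.
\end{proof}

\begin{example}
Part of the ternary coloring is shown below. The blocks of color 0 are
the cores of a tiling with $\Upsilon_2$. Both gaps of
subsection~\ref{sec:period} occur in it, four points horizontally and
two points vertically.
$$
\begin{array}{cccccccc}
\mathbf{0}&\mathbf{0}&2&2&1&1&\mathbf{0}&\mathbf{0}\\
\mathbf{0}&\mathbf{0}&2&2&1&1&\mathbf{0}&\mathbf{0}\\
2&1&1&\mathbf{0}&\mathbf{0}&2&2&1\\
2&1&1&\mathbf{0}&\mathbf{0}&2&2&1\\
\mathbf{0}&\mathbf{0}&2&2&1&1&\mathbf{0}&\mathbf{0}\\
\mathbf{0}&\mathbf{0}&2&2&1&1&\mathbf{0}&\mathbf{0}
\end{array}
$$
\end{example}

\subsection{Binary and Ternary Perfect Codes}

\begin{theorem}
\label{thm:sufficient}
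Let $q\in\{2,3\}$, let $\cC\subseteq\Z_q^\nu$ be a perfect code, and
let $n=(q-1)\nu$. Then
$$
\T=\{(U_1,\ldots,U_\nu)\in L_q^\nu : (\chi(U_1),\ldots,\chi(U_\nu))\in\cC\}
$$
is an integer tiling with $\Upsilon_n$. If $\cC$ is linear, then $\T$
is a lattice.
\end{theorem}
\begin{proof}
Color each point of $\Z^n=(\Z^{q-1})^\nu$ by the word formed by the
colors of its $\nu$ components. The blocks $U+\{0,1\}^n$,
$U\in L_q^\nu$, partition $\Z^n$. Each of them has a single color, and
$U\in\T$ exactly when this color is in $\cC$.

A point $A\in\Z^n$ lies in $U+\Upsilon_n$, where $U\in L_q^\nu$,
exactly when the block of $U$ contains either $A$ or one of the $n$
neighbors of $A$ outside the block containing $A$. By
Lemma~\ref{lem:colors}, the colors of these $n+1$ points run once
through the sphere centered at the color of $A$. Exactly one of them
is in $\cC$, so $A$ lies in exactly one tile. The last statement holds
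because $\chi$ is a homomorphism.
\end{proof}

\begin{remark}
In the notation of~\cite{BuEt}, the set $\T$ is $2E(\cC)$ when $q=2$
and $\Phi(\cC)+\Lambda_n$ when $q=3$.
\end{remark}

For the Hamming codes we have $n=(q-1)\nu=q^t-1$.
Theorems~\ref{thm:necessary} and~\ref{thm:sufficient} therefore give
the theorem of Buzaglo and Etzion.

\begin{cor}
An integer tiling with $\Upsilon_n$, or equivalently a tiling of
$\R^n$ by translates of the $(0.5,n)$-cross through vectors of
$\frac12\Z^n$, exists if and only if $n=2^t-1$ or $n=3^t-1$ for some
$t>0$. In each of these dimensions the tiling can be chosen to be a
lattice.
\end{cor}

\end{document}
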